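\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{openproblem}{Open Problem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CX}{\mathbb{C}\langle\underline{X}\rangle}
\newcommand{\uA}{\underline{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SoS}{\mathrm{SoS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\mat}{\mathrm{mat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ii}{\mathrm{i}}
\begin{document}

\title[A Positive Answer with Convergent Sums]{The non-Archimedean
Nirgendsnegativsemidefinitheitsstellensatz and Positivstellensatz are true
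with convergent sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the Archimedean condition from the
Nirgendsnegativsemidefinitheitsstellensatz of Klep and Schweighofer and from the
Positivstellensatz of Helton and McCullough, by allowing convergent sums of free
entire functions. Certificates of the same form characterize positivity and trace
positivity at the matrix points of an arbitrary noncommutative semialgebraic set.
For unbounded operators we show that no certificates, finite or infinite, can
exist: the nowhere negative semidefinite polynomials do not form an analytic set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\CX$ be the algebra of complex polynomials in noncommuting variables
$\underline X=(X_1,\ldots,X_m)$, and let $\NN=\{1,2,\ldots\}$. The involution
$p\mapsto p^*$ conjugates coefficients and reverses words. Its fixed points are
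called symmetric and form the set $\Sym\,\CX$. For a bounded operator $T$, we write
$T\succ0$ if $T$ is positive semidefinite and invertible.

Let $S\subseteq\Sym\,\CX$. We denote by $K_S^{\op}$ the class of tuples
$\uA=(A_1,\ldots,A_m)$ of bounded self-adjoint operators on a nonzero separable
Hilbert space such that $s(\uA)\succeq0$ for all $s\in S$. The tuples in
$K_S^{\op}$ which act on finite dimensional spaces form $K_S^{\mat}$. The quadratic
module generated by $S$ is
\[
M_S=\Big\{\sum_{i=1}^r h_i^*s_ih_i~\Big|~r\in\NN,~h_i\in\CX,~s_i\in S\cup\{1\}\Big\},
\]
and $\SoS=M_\emptyset$. It is Archimedean if it contains $N-\sum_iX_i^2$ for some
$N\in\NN$.

For an Archimedean $M_S$ and a symmetric polynomial $p$ there are two basic
theorems. Helton and McCullough \cite{HM} proved that $p\in M_S$ if $p\succ0$ on
$K_S^{\op}$. Klep and Schweighofer \cite{KS07} proved that $p$ is nowhere negative
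semidefinite on $K_S^{\op}$ if and only if $\sum_{i=1}^rg_i^*pg_i\in1+M_S$ for some
polynomials $g_i$; see also \cite{Cim,Sch}.

Both theorems fail without the Archimedean condition. Liang, Yan, Yang and Zhi
\cite{LYYZ} showed that the second one fails already for $S=\emptyset$. Both also
fail when operators are replaced by matrices. Certificates for positivity on
$K_S^{\mat}$ are known for special sets, such as the whole space \cite{Hel} and
sets given by a linear pencil \cite{HKM,JKV}, and for matrices of a fixed size
\cite{KSV}. The natural certificate for trace positivity on self-adjoint matrix
contractions is equivalent to Connes' embedding conjecture \cite{KS08}, which is
false \cite{MIP}.

We show that all these obstructions disappear when finite sums are replaced by
convergent sums of free entire functions. For every $S$, and for both $K_S^{\op}$
and $K_S^{\mat}$, we prove a Nirgendsnegativsemidefinitheitsstellensatz
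(Theorem \ref{thm:nns}), a Positivstellensatz (Theorem \ref{thm:pos}) and a tracial
Positivstellensatz (Theorem \ref{thm:trace}). Each certificate is one exact
identity, independent of the norm and the dimension of the point. To our knowledge,
these are the first dimension-free certificates for positivity on an arbitrary
$K_S^{\mat}$. A different remedy was proposed in \cite{LYYZ}, namely to admit
unbounded operators as points. Theorem \ref{thm:unb} shows that the resulting
condition cannot be certified, even by infinite data.

The closest earlier results approximate a positive element by sums of squares. See
\cite{LN,GKM} for commuting variables, and \cite{Had,Rad} for traces on von Neumann
algebras. Our Lemma \ref{lem:closure} is a standard statement of this type, and the
new point is the passage from approximations to identities. For commutative real
analytic functions, an exact strict Positivstellensatz is due to Acquistapace,
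Andradas and Broglia \cite{AAB}. We borrow the scheme of successive corrections on
growing balls from Carleman's approximation theorem \cite{Car} and from Arens' work
on Fr\'echet algebras \cite{Are}.

\section{A positive answer to Klep and Schweighofer's problem with convergent sums}
\label{sec:nns}

The question raised in \cite{KS07} is the following.

\begin{openproblem}[\cite{KS07}]
Suppose that $p\in\Sym\,\CX$ satisfies $p(\uA)\not\preceq0$ for all
$\uA\in K_\emptyset^{\op}$. Must there be $r\in\NN$ and polynomials $g_i$ with
\begin{equation}\label{eq:finite}
\sum_{i=1}^rg_i^*pg_i\in1+\SoS\,?
\end{equation}
\end{openproblem}

The answer is negative \cite{LYYZ}. We will see that it is positive for $r=\infty$.
To say what convergence means, put for $g\in\CX$ and $n\in\NN$
\begin{align*}
\|g\|_n^{\op}&=\sup\{\|g(\underline Z)\|~|~Z_i\in B(\ell^2),~\|Z_i\|\le n\},\\
\|g\|_n^{\mat}&=\sup\{\|g(\underline Z)\|~|~d\le n,~Z_i\in M_d(\CC),~\|Z_i\|\le n\}.
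\end{align*}
The $Z_i$ are not assumed to be self-adjoint. Each of the two sequences is
increasing and consists of submultiplicative seminorms with $\|1\|_n=1$ and
$\|g^*\|_n=\|g\|_n$. Let $\cE^{\op}$ and $\cE^{\mat}$ be the corresponding
completions of $\CX$. These are the algebras of free entire functions of operators
and of matrices; see \cite{Tay,KVV}. The coefficient of a word of length $d$ in $g$
is an entry of $g(\underline Z)$ for suitable nilpotent contractions of size $d+1$.
Hence each element of either algebra has a Taylor series, and our identities also
hold coefficient by coefficient.

We treat the two settings together. From now on, $(K_S,\|\cdot\|_n,\cE)$ stands for
either $(K_S^{\op},\|\cdot\|^{\op}_n,\cE^{\op})$ or
$(K_S^{\mat},\|\cdot\|^{\mat}_n,\cE^{\mat})$. Evaluation at a point of $K_\emptyset$
extends to a continuous $*$-homomorphism on $\cE$. So $K_S$ is defined for every set
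$S$ of symmetric elements of $\cE$.

The \emph{$n$-size} of a finite or infinite expression $\sum_ih_i^*s_ih_i$ is the
number
\[
\sum_i(1+\|s_i\|_n)\,\|h_i\|_n^2 .
\]
It increases with $n$. Replacing every $h_i$ by $h_iu$ multiplies it by at most
$\|u\|_n^2$. We call the sum \emph{convergent} if its $n$-size is finite for every
$n$. A convergent sum converges absolutely in $\cE$, and it can be evaluated term by
term.

\begin{thm}\label{thm:nns}
Let $S\subseteq\Sym\,\CX$ be arbitrary and let $p\in\Sym\,\CX$. In either setting,
the following conditions are equivalent.
\begin{enumerate}
\item[$(a)$] $p(\uA)$ is not negative semidefinite for any $\uA\in K_S$.
\item[$(b_\infty)$] There are polynomials $g_i,h_i$ and elements $s_i\in S\cup\{1\}$
such that
\[
\sum_{i=1}^\infty g_i^*pg_i=1+\sum_{i=1}^\infty h_i^*s_ih_i,
\]
and both sums are convergent.
\end{enumerate}
\end{thm}

\begin{example}\label{ex:weyl}
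Let $X=X_1+\ii X_2$ and $p=XX^*-X^*X+1$. This is the second counterexample of
\cite{LYYZ}. Put $h_0=X^*$ and $h_j=X^*X^j-\frac j2X^{j-1}$ for $j\ge1$. With
$T_j=X^{*j}X^j$ and $T_{-1}=0$, we have
\[
X^{*j}pX^j-h_j^*h_j=(j+1)T_j-T_{j+1}-\tfrac{j^2}4T_{j-1}.
\]
Multiplying by $2^{j+1}/j!$ and summing, we obtain the certificate
\[
\sum_{j=0}^\infty\frac{2^{j+1}}{j!}X^{*j}pX^j
=1+\sum_{j=1}^\infty\frac{2^j}{j!}X^{*j}X^j
+\sum_{j=0}^\infty\frac{2^{j+1}}{j!}h_j^*h_j .
\]
Infinitely many $g_i$ are needed here, whatever functions are allowed. Indeed, let
$X$ act on $\CC^d$ by $e_j\mapsto\sqrt j\,e_{j+1}$ for $j<d$ and $e_d\mapsto0$. Then
$p$ has rank one, so $\sum_{i=1}^rg_i^*pg_i$ is singular when $d>r$.
\end{example}

We attach a tower of $C^*$-algebras to a set $S$ of symmetric elements of $\cE$. A
unital $*$-representation $\pi$ of $\cE$ on a nonzero Hilbert space has \emph{level
$n$} if $\|\pi(a)\|\le\|a\|_n$ for all $a\in\cE$. It suffices to check this for
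symmetric $a$, because $\|\pi(a)\|^2=\|\pi(a^*a)\|$. Let $C_n$ be the separated
completion of $\cE$ for the $C^*$-seminorm
\[
a\mapsto\sup\{\|\pi(a)\|~|~\pi\text{ has level }n,~\pi(s)\succeq0
\text{ for all }s\in S\}.
\]
If there is no such $\pi$, then $C_n=0$, and by convention $0\succ0$ in this algebra.
The canonical map $\pi_n:\cE\to C_n$ has dense range, satisfies
$\|\pi_n(a)\|\le\|a\|_n$, and sends $S$ to positive elements. We write $I_n$ for the
kernel of the canonical surjection $C_{n+1}\to C_n$.

\begin{lem}\label{lem:points}
Let $\rho$ be a cyclic factor representation of $C_n$, for instance an irreducible
one. Then $\rho\circ\pi_n$ is a multiple of the evaluation at a point of $K_S$.
Consequently, $C_n=0$ if $K_S$ is empty, and $\pi_n(f)\succ0$ for every symmetric
$f\in\cE$ with $f\succ0$ on $K_S$.
\end{lem}

\begin{proof}
The algebra $C_n$ is separable, so $\rho$ acts on a separable space. In the operator
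setting, take $A_i=\rho(\pi_n(X_i))$. The map $\rho\circ\pi_n$ agrees with the
evaluation at $\uA$ on polynomials, hence on $\cE$.

In the matrix setting, $C_n$ satisfies the standard identity of degree $2n$, by the
Amitsur--Levitzki theorem \cite{AL}. This identity is multilinear, so it holds in the
factor $\rho(C_n)''$. It fails in $M_{n+1}(\CC)$, so the factor is isomorphic to
$M_d(\CC)$ with $d\le n$. Take for $A_i$ the image of $X_i$ in $M_d(\CC)$.

The last assertions follow because a nonzero $C^*$-algebra has pure states, and the
minimum of the spectrum of a self-adjoint element is its value at a pure state.
\end{proof}

\begin{lem}\label{lem:closure}
Let $\mathcal B$ be $\CX$ or $\cE$, let $S\cup\{f\}$ consist of symmetric elements of
$\mathcal B$, and suppose that $\pi_n(f)\succeq0$. For every $\eta>0$ there is a
finite sum $q=\sum_ih_i^*s_ih_i$, with $h_i\in\mathcal B$ and $s_i\in S\cup\{1\}$,
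such that $\|f-q\|_n<\eta$.
\end{lem}

\begin{proof}
Otherwise the Hahn--Banach theorem gives a $\|\cdot\|_n$-continuous hermitian
functional $L$ on $\mathcal B$ which is nonnegative on all such sums and has
$L(f)<0$. For $b\in\mathcal B$, the functional $L_b(a)=L(b^*ab)$ is positive and
satisfies $|L_b(a)|\le c_b\|a\|_n$ for some $c_b>0$. For symmetric $a$, repeated use
of the Cauchy--Schwarz inequality gives
\[
L_b(a^2)\le L_b(1)^{1-2^{-j}}L_b\big(a^{2^{j+1}}\big)^{2^{-j}}
\le L_b(1)^{1-2^{-j}}c_b^{2^{-j}}\|a\|_n^2 .
\]
Letting $j\to\infty$, we get $L_b(a^2)\le\|a\|_n^2L_b(1)$. So the GNS representation
$\pi$ of $L$ is bounded and extends to a representation of $\cE$ of level $n$. It has
$\pi(s)\succeq0$ for $s\in S$ and $\pi(f)\not\succeq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nns}]
Evaluation shows that $(b_\infty)$ implies $(a)$. Assume $(a)$, and put
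$S'=S\cup\{-p\}$. Then $K_{S'}$ is empty. Apply Lemmas \ref{lem:points} and
\ref{lem:closure} to $S'$ and $f=-1$. For every $n$ we obtain $q_n\in M_{S'}$ such
that $u_n=1+q_n$ satisfies $\|u_n\|_n\le\frac12$. Moreover,
\[
c_n:=u_n^2-1=2q_n+q_n^2\in M_{S'} .
\]
Fix an expression of $c_n$ as an element of $M_{S'}$, and let $\gamma_n$ be its
$n$-size.

Put $v_0=1$ and $v_n=u_n^{N_n}v_{n-1}$, where $N_n\in\NN$ is so large that
\[
(1+\gamma_{n+1})\,\|v_n\|_n^2\le2^{-n}.
\]
We have
\[
v_n^*v_n-v_{n-1}^*v_{n-1}=\sum_{j=0}^{N_n-1}(u_n^jv_{n-1})^*\,c_n\,(u_n^jv_{n-1}).
\]
For $1\le l<n$, the $l$-size of the right side is at most
$\frac43\gamma_n\|v_{n-1}\|^2_{n-1}\le\frac43\,2^{1-n}$. Since $v_n\to0$ in $\cE$,
summation over $n$ writes $-1$ as a convergent sum of terms $h^*sh$, with $h\in\CX$
and $s\in S'\cup\{1\}$. Moving the terms with $s=-p$ to the other side gives
$(b_\infty)$.
\end{proof}

\begin{rem}
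Theorem \ref{thm:nns} also holds over $\RR$. A complex Hilbert space is a real one,
so for real $p$ and $S$ the real form of $(a)$ implies the complex form. Averaging
the certificate with its coefficientwise conjugate replaces each multiplier by its
real and imaginary parts.
\end{rem}

\section{A Positivstellensatz without the Archimedean condition}

In this section $S$ is any set of symmetric elements of $\cE$, and $p\in\cE$ is
symmetric. Let $\widehat M_S$ be the set of all convergent sums $\sum_ih_i^*s_ih_i$
with $h_i\in\cE$ and $s_i\in S\cup\{1\}$.

\begin{thm}\label{thm:pos}
In either setting, the following conditions are equivalent.
\begin{enumerate}
\item[$(a)$] $p(\uA)\succ0$ for every $\uA\in K_S$.
\item[$(b)$] There is an invertible $g\in\cE$ such that $g^*pg\in1+\widehat M_S$.
\end{enumerate}
In particular, $(a)$ implies $p\in\widehat M_S$.
\end{thm}

No uniform lower bound is assumed in $(a)$. One more variable gives a certificate for
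semidefiniteness.

\begin{cor}
Let $Y$ be an additional symmetric variable. Then $p\succeq0$ on $K_S$ if and only if
$1+YpY\in\widehat M_S$, where $\widehat M_S$ is formed in the variables
$(\underline X,Y)$.
\end{cor}

\begin{proof}
If $p\succeq0$ on $K_S$, apply Theorem \ref{thm:pos} to $1+YpY$. For the converse,
substitute large scalars for $Y$.
\end{proof}

A \emph{tracial point} of $K_S$ is a pair $(\uA,\tau)$, where $\uA\in K_S$ and $\tau$
is a tracial state on the unital $C^*$-algebra generated by $\uA$.

\begin{thm}\label{thm:trace}
In either setting, the following conditions are equivalent.
\begin{enumerate}
\item[$(a)$] $\tau(p(\uA))>0$ for every tracial point $(\uA,\tau)$ of $K_S$.
\item[$(b)$] There are an invertible $v\in\cE$, an element $q\in\widehat M_S$, and
$a_j\in\cE$ with $\sum_j\|a_j\|_n^2<\infty$ for all $n$, such that
\[
p=v^*v+q+\sum_{j=1}^\infty(a_ja_j^*-a_j^*a_j).
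\]
\end{enumerate}
\end{thm}

In the matrix setting, condition $(a)$ says that $\tr p(\uA)>0$ on $K_S^{\mat}$, as
one sees by splitting $\uA$ into irreducible tuples. For $S=\{1-X_1^2,\ldots,1-X_m^2\}$,
the theorem therefore shows that the algebraic form of Connes' conjecture in
\cite{KS08} becomes true with convergent sums in $\cE^{\mat}$.

\begin{example}
In contrast to Theorem \ref{thm:nns}, the terms of a representation
$p\in\widehat M_S$ cannot always be polynomials. Let
$S=\{\pm\ii(X_1X_2-X_2X_1)\}$ and
\[
p=X_1^2X_2^2X_1^2+X_2^2X_1^2X_2^2-3X_1X_2^2X_1+2 .
\]
On $\RR^2$ this is the Motzkin polynomial plus $1$, so $p\succeq1$ on $K_S$. A
representation with polynomial terms would give $p=\sum_i|h_i|^2$ on $\RR^2$, with
commutative polynomials $h_i$ of degree at most $3$. The cone of sums of squares of
degree at most $6$ is closed, so $p$ would belong to it. But the Motzkin polynomial
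plus a constant is never a sum of squares.
\end{example}

The difficulty in proving Theorem \ref{thm:pos} is that an approximation $q$ of $p$
given by Lemma \ref{lem:closure} may exceed $p$ at points of higher level. The
remainder $p-q$ is then not positive, and the approximation cannot be continued. We
will cut $q$ down at these points while hardly changing it in $\|\cdot\|_n$. The tool
is a noncommutative form of Runge's theorem.

\begin{lem}\label{lem:runge}
For every $x\in I_n$ and $\eta>0$, there is $a\in\cE$ such that
\[
\|a\|_n<\eta,\qquad\|\pi_{n+1}(a)-x\|<\eta .
\]
\end{lem}

\begin{proof}
Let $J$ be the set of $x\in C_{n+1}$ which have this property for every $\eta$. It is
a closed subspace, stable under multiplication by $\pi_{n+1}(\cE)$ on both sides. So
$J$ is a closed two-sided ideal.

Let $h\in\cE$ be symmetric, let $H=\pi_{n+1}(h)$, and take $\|h\|_n<\alpha<\beta$.
Define
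\[
\varphi(t)=t-\max(-\beta,\min(t,\beta)),\qquad
e_j=1-\exp\big(-(h/\alpha)^{2j}\big)\in\cE .
\]
Then $\|e_j\|_n\to0$ and $\|\pi_{n+1}(e_j)\|\le1$. Since $\varphi$ vanishes on
$[-\beta,\beta]$, we also have $\pi_{n+1}(e_j)\varphi(H)\to\varphi(H)$ in norm. Given
$\eta$, choose $b\in\cE$ with $\|\pi_{n+1}(b)-\varphi(H)\|<\eta/2$. For large $j$,
the element $a=e_jb$ satisfies $\|a\|_n<\eta$ and $\|\pi_{n+1}(a)-\varphi(H)\|<\eta$.
Hence $\varphi(H)\in J$, and
\[
\|H+J\|\le\|H-\varphi(H)\|\le\beta .
\]
Letting $\beta$ decrease, we get $\|H+J\|\le\|h\|_n$.

If $J\ne C_{n+1}$, a faithful representation of $C_{n+1}/J$ therefore gives a
representation of $\cE$ of level $n$ which is positive on $S$. So the map
$C_{n+1}\to C_{n+1}/J$ factors through $C_n$, that is, $I_n\subseteq J$.
\end{proof}

Let $\cP$ be the set of symmetric $f\in\cE$ such that $\pi_n(f)\succ0$ for every $n$.

\begin{lem}\label{lem:damp}
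Let $f\in\cP$, let $q\in\cE$ be symmetric with $\pi_n(f-q)\succ0$, and let $\eta>0$.
There is an invertible $v\in\cE$ such that $\|v-1\|_n<\eta$ and $f-v^*qv\in\cP$.
\end{lem}

\begin{proof}
Firstly, we gain one level. Suppose that $q'$ is symmetric and
$\pi_l(f-q')\succeq\varepsilon$ with $\varepsilon>0$. We claim that there is an
invertible $w\in\cE$, with $\|w-1\|_l$ and $\|w^{-1}-1\|_l$ as small as we wish, such
that $\pi_{l+1}(f-w^*q'w)\succ0$.

We may assume $C_{l+1}\ne0$. Put $F=\pi_{l+1}(f)$ and $Q=\pi_{l+1}(q')$. The positive
part $R=(Q-F+\varepsilon)_+$ belongs to $I_l$. Hence
\[
x_t=(F+tR)^{-1/2}F^{1/2},\qquad0\le t\le1,
\]
is a continuous path of invertible elements of $1+I_l$, with $x_0=1$. As
$Q\preceq F+R-\varepsilon$, we have
\begin{equation}\label{eq:damp}
F-x_1^*Qx_1\succeq\varepsilon\,x_1^*x_1\succ0 .
\end{equation}
Take a subdivision $0=t_0<\cdots<t_r=1$ with $\|x_{t_{j-1}}^{-1}x_{t_j}-1\|<1$. The
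elements $y_j=\log(x_{t_{j-1}}^{-1}x_{t_j})$ lie in $I_l$, and
$x_1=e^{y_1}\cdots e^{y_r}$. By Lemma \ref{lem:runge}, choose $a_j\in\cE$ with
$\|a_j\|_l$ and $\|\pi_{l+1}(a_j)-y_j\|$ sufficiently small. Strict positivity in
\eqref{eq:damp} is an open condition on $x_1$, so $w=e^{a_1}\cdots e^{a_r}$ proves
the claim.

Secondly, we construct invertible elements $v_l$, for $l\ge n$, such that
$\pi_l(f-v_l^*qv_l)\succ0$. Start with $v_n=1$. Given $v_l$, choose $\eta_l>0$ such
that $\pi_l(f-z^*qz)\succ0$ whenever $\|z-v_l\|_l<\eta_l$. Apply the claim to
$q'=v_l^*qv_l$, and put $v_{l+1}=v_lw$, where $w$ is so close to $1$ that
\[
\|v_{l+1}-v_l\|_l+\|v_{l+1}^{-1}-v_l^{-1}\|_l
<2^{-l-1}\min(\eta,\eta_n,\ldots,\eta_l).
\]
Then $v_l$ converges in $\cE$ to an invertible element $v$. We have $\|v-1\|_n<\eta$,
and $\|v-v_l\|_l<\eta_l$ for all $l\ge n$. Thus $\pi_l(f-v^*qv)\succ0$ for $l\ge n$,
and hence for all $l$.
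\end{proof}

\begin{lem}\label{lem:split}
Let $f\in\cP$ and $n\in\NN$. We can write $f=q+\delta r$, where $q\in\widehat M_S$ is
a finite sum, $0<\delta\le1$, $r\in\cP$ and $\|r-1\|_n\le\frac12$.
\end{lem}

\begin{proof}
Choose $0<\delta\le1$ with $\pi_n(f)\succeq\delta$. Lemma \ref{lem:closure} gives a
finite sum $q'\in\widehat M_S$ with $\|f-\delta-q'\|_n<\delta/4$. In particular,
$\pi_n(f-q')\succ0$. By Lemma \ref{lem:damp}, there is $v$ such that $q=v^*q'v$
satisfies $\|q-q'\|_n<\delta/4$ and $f-q\in\cP$. Put $r=(f-q)/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Evaluation shows that $(b)$ implies $(a)$.

Firstly, we prove that $\cP\subseteq\widehat M_S$. Consider the entire function
\[
\psi(t)=\frac{\sqrt2\,t\,e^{-t/2}}{\Gamma(1+\ii t/\pi)} .
\]
For real $t$, the reflection formula gives
$|\psi(t)|^2=2te^{-t}\sinh t=t-te^{-2t}$. Entire functions act on $\cE$ through their
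power series. So every symmetric $r\in\cE$ satisfies
$r=\psi(r)^*\psi(r)+e^{-r}re^{-r}$, and by iteration
\begin{equation}\label{eq:heat}
r=\sum_{j=0}^{N-1}\big(\psi(r)e^{-jr}\big)^*\big(\psi(r)e^{-jr}\big)
+e^{-Nr}\,r\,e^{-Nr}.
\end{equation}
If $\|r-1\|_n\le\frac12$, then $\|e^{-r}\|_n\le e^{-1/2}$ and $\|\psi(r)\|_n\le\kappa$
for an absolute constant $\kappa$.

Let $r_0\in\cP$. Repeated use of Lemma \ref{lem:split} gives
\[
r_n=q_n+\delta_nr_{n+1},\qquad r_{n+1}\in\cP,\qquad\|r_{n+1}-1\|_{n+1}\le\tfrac12
\qquad(n\ge0),
\]
with finite sums $q_n\in\widehat M_S$ and $0<\delta_n\le1$. For $n\ge1$, let
$\gamma_n$ be the $n$-size of $q_n$. Put $v_1=\sqrt{\delta_0}$. Given $v_n$, choose
$N_n\in\NN$ so large that $z_n=e^{-N_nr_n}v_n$ satisfies
\[
(1+\gamma_n)\,\|z_n\|_n^2\le2^{-n},
\]
and put $v_{n+1}=\sqrt{\delta_n}\,z_n$. With $h_{n,j}=\psi(r_n)e^{-jr_n}v_n$, formula
\eqref{eq:heat} yields
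\begin{equation}\label{eq:block}
v_n^*r_nv_n-v_{n+1}^*r_{n+1}v_{n+1}
=\sum_{j=0}^{N_n-1}h_{n,j}^*h_{n,j}+z_n^*q_nz_n .
\end{equation}
Let $1\le l<n$. Then $\|v_n\|_l^2\le\|z_{n-1}\|_{n-1}^2\le2^{1-n}$. So the $l$-size of
the right side of \eqref{eq:block} is at most
\[
2\kappa^2\,2^{1-n}\sum_{j\ge0}e^{-j}+2^{-n},
\]
which is summable in $n$. Also $\|v_n^*r_nv_n\|_l\le\frac32\,2^{1-n}$ tends to $0$.
Since $r_0=q_0+v_1^*r_1v_1$, summing \eqref{eq:block} over $n$ shows that
$r_0\in\widehat M_S$.

Secondly, let $f\in\cP$, and choose $\delta>0$ with $\pi_1(f-\delta)\succ0$. Lemma
\ref{lem:damp}, applied to the constant $q=\delta$, gives an invertible $v$ with
$f-\delta v^*v\in\cP$. After rescaling $v$, we obtain
\begin{equation}\label{eq:P}
f\in v^*v+\widehat M_S\quad\text{for some invertible }v\in\cE .
\end{equation}
If $(a)$ holds, then $p\in\cP$ by Lemma \ref{lem:points}. Now \eqref{eq:P} gives $(b)$
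with $g=v^{-1}$.
\end{proof}

The next proof uses a relative version of the separation argument of Cuntz and
Pedersen \cite{CP}.

\begin{proof}[Proof of Theorem \ref{thm:trace}]
Evaluation shows that $(b)$ implies $(a)$. Assume $(a)$. An extreme tracial state of
$C_n$ has a factorial GNS representation, so by Lemma \ref{lem:points} it comes from a
tracial point. Hence $\tau(\pi_n(p))>0$ for every extreme tracial state $\tau$ of
$C_n$. By compactness, the same holds for every tracial state. In view of
\eqref{eq:P}, it suffices to find $a_j$, with $\sum_j\|a_j\|_n^2<\infty$ for all $n$,
such that
\begin{equation}\label{eq:comm}
p+\sum_j(a_j^*a_j-a_ja_j^*)\in\cP .
\end{equation}

Put $C_0=0$, $I_0=C_1$ and $\|\cdot\|_0=0$. Then Lemma \ref{lem:runge} also holds for
$n=0$. Start with $f_0=p$. Suppose that $f_n$ is symmetric, that $f_n-p$ is a finite
sum of commutators, and that $\pi_n(f_n)\succeq\varepsilon_n$ with
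$0<\varepsilon_n\le1$. Put $F=\pi_{n+1}(f_n)$. The finite sums of elements
$x^*x-xx^*$ with $x\in I_n$ form a real vector space $W$. We claim that $F+W$ contains
an element which is $\succ0$.

If not, the Hahn--Banach theorem gives a state $\phi$ of $C_{n+1}$ such that
$\phi(W)=0$ and $\phi(F)\le0$. By polarization, $\phi$ is tracial on $I_n$. Let
$(e_\lambda)$ be an increasing approximate unit of $I_n$. In the GNS representation of
$\phi$, it converges strongly to a central projection. This projection splits $\phi$
into positive functionals $\phi'+\phi''$, where
$\phi'(x)=\lim\phi(e_\lambda xe_\lambda)$ and $\phi''(I_n)=0$. For $x,y\in C_{n+1}$ we
have
\[
\phi'(xy)=\lim\phi\big((e_\lambda x)(ye_\lambda)\big)
=\lim\phi(ye_\lambda^2x)=\phi'(yx).
\]
So $\phi'(F)=\phi'(\pi_{n+1}(p))>0$ unless $\phi'=0$. The functional $\phi''$ factors
through $C_n$, so $\phi''(F)>0$ unless $\phi''=0$. Thus $\phi(F)>0$, and this
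contradiction proves the claim.

By the claim and Lemma \ref{lem:runge}, there are finitely many $a_{n,j}\in\cE$ such
that
\[
f_{n+1}=f_n+\sum_j(a_{n,j}^*a_{n,j}-a_{n,j}a_{n,j}^*)
\]
satisfies $\pi_{n+1}(f_{n+1})\succ0$, and
$\sum_j\|a_{n,j}\|_n^2\le2^{-n-3}\min(\varepsilon_0,\ldots,\varepsilon_n)$. The
sequence $f_n$ converges to some $f\in\cE$ with $\|f-f_n\|_n\le\varepsilon_n/2$ for
every $n$. Hence $f\in\cP$, which is \eqref{eq:comm}.
\end{proof}

\begin{rem}
Only Lemma \ref{lem:points} uses the particular form of $\cE$. Thus Theorems
\ref{thm:pos} and \ref{thm:trace} hold in every unital complex $*$-algebra which is
Hausdorff and complete for an increasing sequence of submultiplicative seminorms with
$\|1\|_n=1$ and $\|a^*\|_n=\|a\|_n$. The points are then the representations, of any
level, which are positive on $S$.
\end{rem}

\section{Further discussion}

The polynomial in Example \ref{ex:weyl} is negative semidefinite at a pair of
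unbounded operators. This led Liang, Yan, Yang and Zhi \cite{LYYZ} to ask whether
\eqref{eq:finite} is equivalent to the following condition.
\begin{enumerate}
\item[$(a')$] There are no nonzero inner product space $D$ and symmetric operators
$A_1,\ldots,A_m:D\to D$ such that $\langle p(\uA)\xi,\xi\rangle\le0$ for all $\xi\in D$.
\end{enumerate}
The operators constructed below are essentially self-adjoint on $D$, so nothing
changes if this is required in $(a')$.

After Section \ref{sec:nns}, one might expect that $(a')$ is certified by sums which
converge in some stronger sense. We show that no notion of certificate can work. By a
\emph{system of certificates} for a property of a real parameter $\theta$, we mean a
Polish space $\mathcal C$ and a Borel set $B\subseteq\RR\times\mathcal C$ such that
the property holds if and only if $(\theta,c)\in B$ for some $c\in\mathcal C$. This
covers finite identities. It also covers identities among countably many power series,
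subject to any Borel growth conditions. A property has a system of certificates exactly
when it defines an analytic set, in the sense of descriptive set theory \cite{Kec}.
The idea of excluding certificates by a complexity bound appears in \cite{MSZ}, for
finite certificates in tensor products of free algebras.

\begin{example}\label{ex:tree}
Let $P,T,Y,Z$ be symmetric variables, and let $U,V,J$ be non-symmetric variables, each
written as $X'+\ii X''$ with symmetric $X',X''$. For $\theta\in\RR$ define
\begin{align*}
r_1&=VU-U^2V, & r_2&=VJ-UJ,\\
r_3&=TJ-\theta J, & r_4&=TU-U(T^2-6),\\
r_5&=P^2-P, & r_6&=J^*PJ-1,\\
r_7&=V^*PV+V^*U^*PUV-P, & r_8&=V^*Y^2V+P-Y^2,\\
r_9&=PT-Z^2 .
\end{align*}
Then $p_\theta=\sum_{i=1}^9r_i^*r_i$ is a symmetric polynomial in ten symmetric
variables.
\end{example}

\begin{thm}\label{thm:unb}
The set of $\theta\in\RR$ such that $p_\theta$ satisfies condition $(a')$ is not
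analytic. Hence $(a')$ has no system of certificates, even for the family in Example
\ref{ex:tree}. In particular, it is not equivalent to \eqref{eq:finite}.
\end{thm}

\begin{proof}
Put $\theta_1=\theta$ and $\theta_{n+1}=\theta_n^2-6$. Let $\Lambda$ be the set of
$\theta$ such that all $\theta_n$ lie in $[-3,3]$. The two inverse branches
$t\mapsto\pm\sqrt{t+6}$ are strict contractions of $[-3,3]$ onto the disjoint
intervals $\pm[\sqrt3,3]$. Therefore
\[
\theta\mapsto E_\theta=\{n\in\NN~|~\theta_n>0\}
\]
is a homeomorphism from $\Lambda$ onto the Cantor space of subsets of $\NN$. For
$\theta\in\Lambda$, no $\theta_n$ is zero.

Call a sequence $1=n_1,n_2,\ldots$ a \emph{good path} if $n_{j+1}\in\{2n_j,2n_j+1\}$
for all $j$, and infinitely many $n_j$ are odd. We claim that, for
$\theta\in\Lambda$, condition $(a')$ fails for $p_\theta$ if and only if $E_\theta$
contains a good path.

Firstly, suppose that $p_\theta$ is negative semidefinite on $D\ne0$. Then every $r_i$
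vanishes on $D$. Take a unit vector $\xi\in D$, and put
\[
\xi_n=U^{n-1}J\xi,\qquad x_n=\langle P\xi_n,\xi_n\rangle,\qquad y_n=\|Y\xi_n\|^2 .
\]
The relations $r_1,\ldots,r_4$ give $V\xi_n=\xi_{2n}$, $UV\xi_n=\xi_{2n+1}$ and
$T\xi_n=\theta_n\xi_n$. The relations $r_5,\ldots,r_9$ then give, in this order,
\[
x_n\ge0,\quad x_1=1,\quad x_n=x_{2n}+x_{2n+1},\quad y_n=y_{2n}+x_n,\quad
\theta_nx_n\ge0 .
\]
Suppose that $x_n>0$. Since $\sum_{j\ge0}x_{2^jn}\le y_n$, the sequence $x_{2^jn}$ is
not constant. So $x_{2^{j+1}n+1}>0$ for some $j\ge0$, and then $x$ is also positive at
$n,2n,\ldots,2^jn$. Starting from $n=1$ and repeating this step, we obtain a good path
on which $x$ is positive. It lies in $E_\theta$, because $\theta_nx_n\ge0$ and
$\theta_n\ne0$.

Secondly, suppose that $E_\theta$ contains a good path, and let $n\mapsto x_n$ be its
indicator function. Then $x_1=1$ and $x_n=x_{2n}+x_{2n+1}$. The numbers
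$y_n=\sum_{j\ge0}x_{2^jn}$ are finite, since the path has infinitely many odd terms.
Let $D$ be the span of orthonormal vectors $e_{n,l}$ with $n,l\in\NN$, and let
$\beta:\NN^2\to\NN$ be a bijection. Define
\[
Ue_{n,l}=e_{n+1,l},\qquad Ve_{n,l}=e_{2n,l},\qquad Je_{n,l}=e_{1,\beta(n,l)} .
\]
Let $P,T,Y,Z$ multiply $e_{n,l}$ by $x_n$, $\theta_n$, $\sqrt{y_n}$ and
$\sqrt{\theta_nx_n}$, respectively. These operators and their adjoints map $D$ into
$D$. All of them are bounded, except possibly the diagonal operator $Y$. Applying each
$r_i$ to $e_{n,l}$ gives zero. So $p_\theta$ vanishes on $D$, and the claim is proved.

Finally, let $\mathcal T$ be a tree of finite sequences of nonnegative integers. Let
$E(\mathcal T)$ be the set of integers with binary expansion
\[
1\,0^{a_1}1\,0^{a_2}1\cdots0^{a_k}1\,0^{j},\qquad
k,j\ge0,\quad(a_1,\ldots,a_k)\in\mathcal T .
\]
This set contains a good path if and only if $\mathcal T$ has an infinite branch. Let
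$\theta(\mathcal T)$ be the point of $\Lambda$ with
$E_{\theta(\mathcal T)}=E(\mathcal T)$. The map $\mathcal T\mapsto\theta(\mathcal T)$
is continuous. By the claim, $p_{\theta(\mathcal T)}$ satisfies $(a')$ if and only if
$\mathcal T$ has no infinite branch. The trees without an infinite branch form a
complete coanalytic set \cite[Theorem 27.1]{Kec}, which is not analytic. Continuous
preimages of analytic sets are analytic, so the theorem follows.
\end{proof}

We return to bounded operators and matrices. Strict positivity cannot be dropped from
the last assertion of Theorem \ref{thm:pos}. For $m=1$ and $S=\{-X_1^2\}$, the
polynomial $X_1$ vanishes on $K_S$. But every $q\in\widehat M_S$ satisfies
$q(t)\ge-ct^2$ for real $t$ near $0$, so $X_1\notin\widehat M_S$. When $S$ is empty,
Helton's theorem \cite{Hel} shows that strictness is not needed for polynomials. Our
method does not decide whether this remains true for entire functions.

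\begin{openproblem}
Let $f\in\cE$ be symmetric, with $f(\uA)\succeq0$ for every $\uA\in K_\emptyset$. Is
$f$ a convergent sum $\sum_ih_i^*h_i$ with $h_i\in\cE$?
\end{openproblem}

\end{document}
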